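\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\title{Sigma-invariants of $S$-arithmetic Borel groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}

\newcommand{\real}{\mathbb{R}}
\newcommand{\rational}{\mathbb{Q}}
\newcommand{\integer}{\mathbb{Z}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ints}{\mathcal{O}}
\newcommand{\cham}{\mathcal{C}}
\newcommand{\nerve}{\mathcal{N}}
\newcommand{\rips}{\mathcal{R}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}

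\theoremstyle{definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{rems}[equation]{Remarks}

\begin{document}

\begin{abstract}
Let $\Gamma$ be an $S$-arithmetic subgroup of a Borel subgroup of a semisimple group over a global field. E.\,Schesler computed the Bieri--Neumann--Strebel--Renz invariants $\Sigma^m(\Gamma)$ for classical Chevalley groups over~$\rational$ when the primes in~$S$ are large. Over function fields, K.-U.\,Bux found bounds that are sharp in rank one. We compute the invariants in all cases: a character is missing from $\Sigma^m(\Gamma)$ exactly when it is a positive combination of at most~$m$ valuations of simple roots. We also determine the finiteness properties of all subgroups of~$\Gamma$ that contain its unipotent part, and give a version for parabolic subgroups over number fields.
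\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\begin{defn}[\cite{BNS,BieriRenz,Renz}; see \cite{BHQ} for this formulation] \label{SigmaDefn}
Let $\Gamma$ be a group, and let $m \ge 1$.
\begin{enumerate}
\item A directed family of nonempty spaces is \emph{essentially $(m-1)$-connected} if every member~$Y$ lies in a member~$Y'$ in which all maps $S^k \to Y$ with $k < m$ are null-homotopic. It is \emph{essentially $(m-1)$-acyclic} if $Y'$ can be chosen so that $\widetilde H_k(Y;\integer) \to \widetilde H_k(Y';\integer)$ is zero for $k < m$.
\item For $Z \subseteq \Gamma$ and a finite set $F \subseteq \Gamma$ containing~$1$, let $\rips_F(Z)$ be the simplicial complex whose simplices are the subsets~$\tau$ of~$Z$ with $\tau^{-1} \tau \subseteq F$. We call $Z$ \emph{coarsely} $(m-1)$-connected, or $(m-1)$-acyclic, if the family $\{\rips_F(Z)\}_F$ is essentially so.
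\item A \emph{character} is a homomorphism $\chi \colon \Gamma \to \real$. We write $[\chi]$ for its class modulo positive scalars, and $\Gamma_\chi = \{\, \gamma \mid \chi(\gamma) \ge 0 \,\}$. If $\Gamma$ is of type~$F_m$, then $\Sigma^m(\Gamma)$ is the set of nonzero classes~$[\chi]$ for which $\Gamma_\chi$ is coarsely $(m-1)$-connected. Using acyclicity instead gives $\Sigma^m(\Gamma;\integer)$.
\end{enumerate}
\end{defn}

We compute these invariants for the $S$-arithmetic subgroups of Borel groups. The answer is expressed in terms of a finite list of characters.

\begin{defn} \label{BasicDefn}
Let
\begin{itemize}
\item $K$ be a global field,
\item $S$ be a finite set of places of~$K$ that contains all the archimedean places, and whose set~$S_f$ of nonarchimedean places is nonempty,
\item $\GG$ be a connected, semisimple $K$-group that has a Borel $K$-subgroup $\BB = \TT \ltimes \UU$, and
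\item $I$ be the set of pairs consisting of a place $v \in S_f$ and an orbit of the absolute Galois group of~$K_v$ on the simple roots of~$\BB$.
\end{itemize}
If $i \in I$ consists of~$v$ and the orbit of~$\alpha$, then the \emph{basic character}~$\chi_i$ of $\BB(K)$ is defined by $\chi_i(\gamma) = v \bigl( \alpha(\gamma) \bigr)$. (When $\GG$ is split, there is one basic character for each simple root and each $v \in S_f$.) A \emph{positive combination} is a nonempty linear combination with positive real coefficients.
\end{defn}

\begin{thm} \label{MainThm}
Let\/ $\Gamma$ be an $S$-arithmetic subgroup of\/ $\BB(K)$ that is of type~$F_m$. Then $\Sigma^m(\Gamma) = \Sigma^m(\Gamma;\integer)$. The class of a nonzero character~$\chi$ belongs to this set if and only if $\chi$ is not a positive combination of at most~$m$ basic characters.
\end{thm}

Over~$\rational$, the answer is a simple picture. For groups of classical type, and primes that are large compared to the rank, it is due to E.\,Schesler~\cite{Schesler}.

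\begin{cor} \label{ChevalleyCor}
Let
\begin{itemize}
\item $\BB$ be a Borel subgroup of a Chevalley group of any type,
\item $N$ be any integer greater than\/~$1$, and
\item $\Gamma = \BB \bigl( \integer[1/N] \bigr)$.
\end{itemize}
Then the basic characters form a basis of\/ $\Hom(\Gamma,\real)$, so their classes are the vertices of a spherical simplex. For every~$m$, the invariant $\Sigma^m(\Gamma)$ is the complement of the $(m-1)$-skeleton of this simplex.
\end{cor}

The same proof gives finiteness properties. Call a subgroup of $\BB(K)$ \emph{intermediate} if it contains an $S$-arithmetic subgroup of $\UU(K)$ and lies in an $S$-arithmetic subgroup of $\BB(K)$.

\begin{thm} \label{FiniteThm}
An intermediate subgroup\/~$\Gamma$ is of type~$F_m$ if and only if no positive combination of at most~$m$ basic characters vanishes on\/~$\Gamma$. The same criterion holds for type~$FP_m$.
\end{thm}

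For example, let $\ints_S$ be the ring of $S$-integers. \emph{Abels's group} $\mathbf{A}_n(\ints_S)$ consists of the upper triangular matrices in $\GL_n(\ints_S)$ whose first and last diagonal entries are~$1$.

\begin{cor} \label{AbelsCor}
For $n \ge 3$, the group\/ $\mathbf{A}_n(\ints_S)$ is of type~$F_m$ if and only if
\begin{enumerate}
\item $m \le n - 2$, when $K$ is a number field;
\item $m \le \min \{ n - 2, \, |S| - 1 \}$, when $K$ is a function field.
\end{enumerate}
\end{cor}

\begin{rems} \
\begin{enumerate} \itemsep=\smallskipamount

\item For Chevalley groups over function fields, K.-U.\,Bux \cite{Bux} proved that $\BB(\ints_S)$ is of type $F_{|S|-1}$ but not of type $FP_{|S|}$. He also gave upper and lower bounds for its $\Sigma$-invariants, which agree when $\GG$ has rank one. Theorem~\ref{MainThm} gives the exact answer in every rank. As far as we know, this had remained open, as had the cases of small primes and exceptional types that are excluded in~\cite{Schesler}.

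\item For $\ints_S = \integer[1/p]$, Corollary~\ref{AbelsCor} is a theorem of H.\,Abels and K.\,S.\,Brown \cite{AbelsBrown}. S.\,Witzel \cite{Witzel} proved further cases of Theorem~\ref{FiniteThm} over this ring, using the connectivity of horospheres established by Bux and K.\,Wortman \cite{BuxWortman}. Finite presentability over number fields is treated in full generality in~\cite{Abels}. See \cite{SantosRego} for earlier work on Abels's groups over other rings.

\item The large primes in \cite{Schesler} are needed for a Morse-theoretic argument. It involves the complex of chambers opposite a given chamber in a \emph{finite} building, and over small fields this complex need not be highly connected (see \cite{Abramenko}). We work instead in the building at infinity, where the field is infinite and a generic chamber is always available. The price is a bounded error, which Definition~\ref{SigmaDefn} does not see.

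\item Filling spheres by means of opposite chambers at infinity is an idea of R.\,Young \cite{Young} and of E.\,Leuzinger and Young \cite{LeuzingerYoung}, who applied it to horospheres. We combine it with coset complexes like those of Abels and S.\,Holz \cite{AbelsHolz}, in order to handle the sweep of an arbitrary convex subset of an apartment by a maximal unipotent subgroup.

\end{enumerate}
\end{rems}

Everything is deduced from one statement about Bruhat--Tits buildings, Corollary~\ref{BuildingIff}. After the background in Section~\ref{PrelimSect}, its two directions are proved in Sections~\ref{CycleSect} and~\ref{FillSect}. Section~\ref{GroupSect} transfers it to $S$-arithmetic groups and proves the results above. Section~\ref{ParabSect} replaces the Borel subgroup by an arbitrary parabolic subgroup, when $K$ is a number field.

\section{Preliminaries} \label{PrelimSect}

\begin{notation}
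We fix an integer $m \ge 1$. For a finite set~$I$ and $x,y \in \real^I$, the inequalities $x \le y$ and $x < y$ are meant in every coordinate. The restriction of~$x$ to $J \subseteq I$ is~$x_J$, and $\one = (1,\ldots,1)$. For a subset~$C$ of a Euclidean space, $C_r$ is the sum of~$C$ and the closed ball of radius~$r$.
\end{notation}

\subsection{Coarse connectivity}

A group is of type~$F_m$ if and only if it is coarsely $(m-1)$-connected, and of type~$FP_m$ if and only if it is coarsely $(m-1)$-acyclic \cite{Alonso}. The following standard comparison lets us test these properties in a space on which the group acts.

\begin{lem} \label{CompareLem}
Let\/ $\Gamma$ act properly on a contractible, locally compact Hausdorff space~$Y$, and let $\emptyset \neq Z \subseteq \Gamma$. Then $Z$ is coarsely $(m-1)$-connected if and only if the family of sets $Z\Omega$, with $\Omega \subseteq Y$ compact and nonempty, is essentially $(m-1)$-connected. The same holds for acyclicity.
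\end{lem}

\begin{proof}
Fix $y_0 \in Y$. Since $Y$ is contractible and $\Gamma$ acts freely on tuples of its elements, we can assign to each tuple $(\gamma_0,\ldots,\gamma_k)$ a singular simplex with vertices $\gamma_i y_0$, equivariantly and compatibly with faces. After ordering~$Z$, this gives compatible maps $\psi \colon \rips_F(Z) \to Y$. Only finitely many orbits of tuples occur for each~$F$. So there is a compact set~$\Omega_F$ with $\psi(\tau) \subseteq \gamma \Omega_F$ whenever $\gamma$ is a vertex of a simplex~$\tau$ of $\rips_F(Z)$.

In the other direction, given~$\Omega$, choose a continuous, compactly supported $f \ge 0$ that is positive on~$\Omega$. Let $F$ be the finite set of~$\gamma$ for which $\gamma \supp f$ meets $\supp f$. The numbers $f(\gamma^{-1} y)$, for $\gamma \in Z$, are proportional to the barycentric coordinates of a point $\phi(y) \in \rips_F(Z)$, and $\phi$ is continuous on~$Z\Omega$.

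A composition $\phi\psi$ is linearly homotopic to the inclusion, inside some $\rips_{F'}(Z)$. For $\psi\phi$, consider a map $g \colon L \to Z\Omega$, where $L$ is a finite complex of dimension less than~$m$. Subdivide~$L$ so that each simplex~$\tau$ is mapped into $\gamma_\tau \{ f > 0 \}$ for some $\gamma_\tau \in Z$. Then $\psi\phi g(\tau) \subseteq \gamma_\tau \Omega_F$, and $\gamma_\tau^{-1} \gamma_{\tau'} \in F$ for each face~$\tau'$ of~$\tau$. Every compact subset of~$Y$ is null-homotopic in a larger one. Induction on $\dim \tau$ therefore gives a homotopy from~$g$ to $\psi\phi g$ that keeps~$\tau$ in $\gamma_\tau \Omega'$, where the compact set~$\Omega'$ is independent of $L$ and~$g$.

Every sphere and every homology class of dimension less than~$m$ comes from such an~$L$. Hence these die uniformly in one family if and only if they do in the other.
\end{proof}

\subsection{Convex sets}

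\begin{lem} \label{ConvexLem}
Let $C$ be a nonempty, convex subset of\/~$\real^I$. For $J \subseteq I$, let
$$ C^J = \{\, y \in \real^J \mid \text{$y < x_J$ for some $x \in C$} \,\} .$$
\begin{enumerate}
\item \label{ConvexLem-dual}
$C^J \neq \real^J$ if and only if some positive combination of coordinates from~$J$ is bounded above on~$C$.
\item \label{ConvexLem-box}
If $C^{J'} = \real^{J'}$ for every proper subset~$J'$ of~$J$, then, for each $z \in \real^J$, the set $\{\, y \le z \mid y \notin C^J \,\}$ is bounded.
\end{enumerate}
\end{lem}

\begin{proof}
(\ref{ConvexLem-dual}) The set $C^J$ is open, convex and nonempty. If it is not all of~$\real^J$, then some nonzero linear function~$\lambda$ is bounded above on it. The coefficients of~$\lambda$ are nonnegative, because $C^J$ is closed under decreasing coordinates. Also, $x_J$ is in the closure of~$C^J$ for $x \in C$, so $\lambda$ is bounded above on~$C$. The converse is clear.

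(\ref{ConvexLem-box}) For each $j \in J$, choose a point $x^{(j)}$ of~$C$ that exceeds~$z$ in all the coordinates from $J \smallsetminus \{j\}$. If $y \le z$ and $y \notin C^J$, then $x^{(j)}_j \le y_j \le z_j$.
\end{proof}

\subsection{Bruhat--Tits buildings}

\begin{notation} \label{BldgNotation}
Until the end of Section~\ref{FillSect}, let
\begin{itemize}
\item $G$ be a finite product of groups of rational points of connected, semisimple groups over nonarchimedean local fields,
\item $P = MU$ be a minimal parabolic subgroup of~$G$, where $U$ is the unipotent radical and $M$ is the centralizer of a maximal split torus (all taken factor by factor),
\item $I$ be the set of simple relative roots of all the factors, and $W$ be the Weyl group,
\item $X$ be the product of the Bruhat--Tits buildings, and
\item $A$ be the apartment of the torus, identified with~$\real^I$ by choosing an origin and using the simple roots as coordinates.
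\end{itemize}
For $J \subseteq I$, let $L_J R_J$ be the Levi decomposition of the standard parabolic subgroup whose Levi factor~$L_J$ has simple roots~$J$. Let $G_J$ be the semisimple part of~$L_J$, let $X_J$ be its building, and let $U_J = U \cap L_J$. Thus $U = U_J \ltimes R_J$.
\end{notation}

We use the following basic facts. They apply equally to each~$G_J$.

\begin{prop}[{\cite[\S\S6--7]{BruhatTits}, \cite[\S\S1--3]{Tits}}] \label{BTFacts} \
\begin{enumerate}
\item \label{BTFacts-action}
$X$ is a locally finite, CAT(0) polysimplicial complex of dimension\/~$|I|$, on which $G$ acts properly by isometries. The group~$M$ acts cocompactly on~$A$ by translations.
\item \label{BTFacts-rho}
Every alcove lies in $uA$ for some $u \in U$. The formula $\rho(ux) = x$ defines a $1$-Lipschitz, $M$-equivariant map $\rho \colon X \to A$.
\item \label{BTFacts-stab}
The stabilizer~$U_x$ in~$U$ of a point $x \in A$ is compact and open. It is the product, in any order, of its intersections with the root groups~$U_\alpha$ of the positive, nondivisible roots. The group $U_\alpha \cap U_x$ depends only on~$\alpha(x)$, increases with it, and exhausts~$U_\alpha$ as $\alpha(x) \to \infty$.
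\item \label{BTFacts-Levi}
The standard apartment of~$X_J$ is\/~$\real^J$, and the stabilizer of~$x_J$ in~$U_J$ is $U_J \cap U_x$.
\end{enumerate}
\end{prop}

\begin{rem} \label{BTRem}
From (\ref{BTFacts-stab}) and (\ref{BTFacts-Levi}), we see that:
\begin{itemize}
\item $U_x \subseteq U_y$ if $x \le y$, and every compact subset of~$U$ lies in some~$U_{t\one}$.
\item A finite subset of~$U_J$ fixes every $x \in A$ whose coordinates from~$J$ are all sufficiently large.
\item For $t \ge 0$, there is a well-defined map $\Phi_t \colon X \to X$ with $\Phi_t(ux) = u(x + t\one)$.
\item There is a well-defined map $\pi_J \colon X \to X_J$ with $\pi_J(ux) = u_J x_J$, where $u_J$ is the projection of~$u$ to~$U_J$.
\end{itemize}
Every compact subset of~$X$ is covered by finitely many of the closed sets~$uA$. So maps and homotopies that are defined by formulas of this kind are continuous.
\end{rem}

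\begin{notation}
For $C \subseteq A$, let $X(C) = UC = \rho^{-1}(C)$.
\end{notation}

\begin{lem} \label{NearLem}
There is a constant $a_0 \ge 0$ with the following property. If $u,u' \in U$ and $x,x' \in A$ satisfy $d(ux, u'x') \le 1$, then
$$ u' \in u U_{x + a_0 \one} \quad \text{and} \quad x - a_0 \one \le x' \le x + a_0 \one .$$
\end{lem}

\begin{proof}
Since $\rho$ is $1$-Lipschitz, $d(x,x') \le 1$. This gives the second conclusion, and shows that $u^{-1} u'$ moves~$x$ by at most~$2$. After conjugating by an element of~$M$, we may assume that $x$ is in a fixed compact set. By properness, $u^{-1} u'$ is then in a fixed compact subset of~$U$.
\end{proof}

\subsection{The building at infinity}

We refer to \cite{AbramenkoBrown} and \cite[\S21]{BorelBook} for the facts in this paragraph. The chambers of the spherical building $\partial X$ form the space $G/P$. For any chamber~$c$, the chambers opposite~$c$ form a dense, open subset. The unipotent radical~$U^c$ of the stabilizer of~$c$ acts simply transitively on this subset, and the orbit maps are homeomorphisms. Opposite chambers $c$ and~$c'$ lie in a unique apartment $\mathcal{A}(c,c')$, which we regard as a set of $|W|$ chambers. Let $\sigma$ be the chamber fixed by~$P$, and let $\sigma^-$ be the chamber of $\partial A$ that is opposite~$\sigma$.

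We identify $U$ with the set of chambers opposite~$\sigma$, by $u \mapsto u \sigma^-$.

\begin{defn}
For a set~$\cham$ of chambers, let $\nerve(\cham)$ be the simplicial complex whose simplices are the finite subsets of~$\cham$ that lie in a residue of rank at most~$m$.
\end{defn}

The stabilizer of a residue containing~$\sigma^-$ meets~$U$ in some~$U_J$, where $|J|$ is the rank of the residue. So the simplices of $\nerve(U)$ are the finite subsets of the cosets $uU_J$ with $|J| \le m$. In particular, $\nerve(U)$ is invariant under left multiplication by~$U$ and under conjugation by~$M$.

The proof of the next lemma is a variant of the usual proof of the Solomon--Tits Theorem.

\begin{lem} \label{ShellLem}
If $\cham$ is a nonempty, finite union of apartments that have a chamber~$c$ in common, then $\nerve(\cham)$ is $(m-1)$-connected.
\end{lem}

\begin{proof}
Build $\nerve(\cham)$ by adding one chamber at a time, in order of gallery distance from~$c$. Adding a chamber $d \neq c$ attaches a cone over its link~$L$ in the complex built so far. It suffices to show that $L$ is $(m-2)$-connected (which means nonempty, if $m = 1$).

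Let $D \subseteq I$ be the set of types of the panels of~$d$ that contain a chamber closer to~$c$. Then $D \neq \emptyset$. For $J \subseteq I$, let $E_J$ be the set of chambers that were added before~$d$ and lie in the $J$-residue of~$d$.
\begin{itemize}
\item If $J \cap D \neq \emptyset$, then $E_J \neq \emptyset$, because an apartment containing $c$ and~$d$ contains all minimal galleries between them.
\item If $J \cap D = \emptyset$, then $d$ is the projection of~$c$ to the $J$-residue. All other chambers of the residue are farther from~$c$, so $E_J = \emptyset$.
\item $E_J \cap E_{J'} = E_{J \cap J'}$.
\end{itemize}
Now $L$ is covered by the simplices~$E_J$ with $|J| \le m$. The $(m-1)$-skeleton of the simplex on~$D$ is covered by the simplices $J \cap D$ with $|J| \le m$. The three observations show that these covers have the same nerve. Hence $L$ is homotopy equivalent to that skeleton, which is $(m-2)$-connected.
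\end{proof}

\begin{lem} \label{GenericLem}
Let $n \ge 1$, and let\/ $\Omega$ be a compact subset of~$U$. There is a compact subset\/~$\Omega'$ of~$U$, such that, for all $f_1,\ldots,f_n \in \Omega$, some chamber~$c$ is opposite every~$f_i$ and satisfies $\mathcal{A}(f_i,c) \subseteq \Omega'$ for every~$i$.

In particular, some apartment consists entirely of chambers opposite~$\sigma$.
\end{lem}

\begin{proof}
For $f \in U$, let $O_f$ be the set of chambers~$c$ opposite~$f$ for which $\mathcal{A}(f,c) \subseteq U$. Any chamber opposite~$f$ is $c = w\sigma$ for a unique $w \in U^f$, and then $\mathcal{A}(f,c) = w \, \mathcal{A}(f,\sigma)$. So $c \in O_f$ if and only if $w^{-1} \sigma$ is opposite each of the finitely many chambers of $\mathcal{A}(f,\sigma)$. This is a dense, open condition on~$w$. Therefore $O_f$ is dense and open in $G/P$.

Given $f_1,\ldots,f_n$, we may thus choose $c \in \bigcap_i O_{f_i}$. If $f_i'$ is close to~$f_i$, then $f_i' = w_i f_i$, where $w_i \in U^c$ is close to~$1$, and $\mathcal{A}(f_i',c) = w_i \, \mathcal{A}(f_i,c)$. Hence the same chamber~$c$, and a single compact subset of~$U$, work for all tuples in a neighborhood of $(f_1,\ldots,f_n)$. Finitely many such neighborhoods cover~$\Omega^n$.
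\end{proof}

\begin{cor} \label{UniformCor}
For all $n \ge 1$ and $a \ge 0$, there exists $a' \ge 0$ with the following property. If $u \in U$, $x \in A$, and $E$ is a subset of $u U_{x + a\one}$ with at most~$n$ elements, then there is a set~$\cham$, such that
\begin{itemize}
\item $E \subseteq \cham \subseteq u U_{x + a' \one}$,
\item $|\cham| \le n \, |W|$, and
\item $\nerve(\cham)$ is $(m-1)$-connected.
\end{itemize}
\end{cor}

\begin{proof}
Using the actions of $U$ and~$M$, we may assume $u = 1$ and $-b\one \le x \le b\one$, where $b$ depends only on~$G$. Apply Lemma~\ref{GenericLem} to $\Omega = U_{(a+b)\one}$, and choose~$a'$ with $\Omega' \subseteq U_{(a'-b)\one}$. By Lemma~\ref{ShellLem}, we may let $\cham$ be the union of the resulting apartments.
\end{proof}

\section[Bounded combinations of roots obstruct connectivity]{Bounded combinations of simple roots obstruct connectivity} \label{CycleSect}

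The cycles in this section come from an apartment that is opposite a chamber. Such apartments, in finite buildings, also play a role in~\cite{Schesler}.

\begin{prop} \label{CycleProp}
Let $C$ be a nonempty, convex subset of~$A$. If some positive combination of at most~$m$ simple roots is bounded above on~$C$, then the family\/ $\{X(C_r)\}_{r \ge 0}$ is not essentially $(m-1)$-acyclic.
\end{prop}

\begin{proof}
Fix $r \ge 0$. Using Lemma~\ref{ConvexLem}(\ref{ConvexLem-dual}), let
\begin{itemize}
\item $J$ be a smallest subset of~$I$ with $C^J \neq \real^J$, and $j = |J|$, so $1 \le j \le m$,
\item $\lambda$ be a positive combination of roots from~$J$ that is bounded above on~$C$,
\item $b$ be the supremum of~$\lambda$ on~$C_r$, and
\item $\rho_J \colon X_J \to \real^J$ and $\sigma_J$ be the analogues of $\rho$ and~$\sigma$ for~$G_J$.
\end{itemize}
We will show that $\widetilde H_{j-1} \bigl( X(C) \bigr) \to \widetilde H_{j-1} \bigl( X(C_r) \bigr)$ is not zero.

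By Lemma~\ref{GenericLem}, there is an apartment~$A'$ of~$X_J$ whose chambers at infinity are all opposite~$\sigma_J$. Let $p$ be an interior point of an alcove of~$A'$. The split torus of~$G_J$ fixes~$\sigma_J$ and acts cocompactly on~$\real^J$. After moving $A'$ and~$p$ by one of its elements, we may therefore assume
$$ \lambda \bigl( \rho_J(p) \bigr) > b .$$

Every unit-speed ray from~$p$ in~$A'$ is asymptotic to a ray $t \mapsto u(-tw)$, where $w \ge 0$ is a unit vector in~$\real^J$, and $u$ belongs to a fixed finite subset of~$U_J$. The distance between asymptotic rays does not increase, and $\rho_J$ is $1$-Lipschitz. So $\rho_J$ maps the point at time~$t$ on the first ray to within a uniformly bounded distance of~$-tw$. Thus $\rho_J$ is proper on~$A'$, and its coordinates are bounded above there. By Lemma~\ref{ConvexLem}(\ref{ConvexLem-box}), a sufficiently large round sphere $Q \subset A'$ with center~$p$ satisfies $\rho_J(Q) \subseteq C^J$.

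A neighborhood of~$p$ in~$X_J$ lies in~$A'$, so the ball bounded by~$Q$ generates $H_j \bigl( X_J, X_J \smallsetminus \{p\} \bigr) \cong \integer$. Since $X_J$ is contractible, it follows that
\begin{equation} \label{SphereNonzero}
[Q] \neq 0 \quad \text{in} \quad \widetilde H_{j-1} \bigl( X_J \smallsetminus \{p\} \bigr) .
\end{equation}

We now lift~$Q$ to $X(C)$. The compact set $\rho_J(Q)$ is covered by finitely many open sets $\{\, y \mid y < x_J \,\}$ with $x \in C$. Since $C$ is convex, a partition of unity gives a continuous map $s \colon \rho_J(Q) \to C$ with $s(y)_J \ge y$. Define
$$ g \colon Q \to X(C), \qquad g(uy) = u \, s(y) \quad \text{for $u \in U_J$ and $y \in \real^J$} .$$
This is well defined and continuous, by Proposition~\ref{BTFacts}(\ref{BTFacts-Levi}) and Remark~\ref{BTRem}.

The formula $u \bigl( (1-t) y + t \, s(y)_J \bigr)$ is a homotopy from the inclusion of~$Q$ to $\pi_J g$. Along it, $\lambda \rho_J \le \lambda \bigl( s(y) \bigr) \le b$, so it avoids~$p$. The set $\pi_J \bigl( X(C_r) \bigr)$ also avoids~$p$, by the choice of~$b$. Hence \eqref{SphereNonzero} shows that $g_*[Q]$ is nonzero in $\widetilde H_{j-1} \bigl( X(C_r) \bigr)$.
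\end{proof}

\section{There are no other obstructions} \label{FillSect}

\begin{thm} \label{FillThm}
There is a constant~$R$, depending only on $X$, $G$ and~$m$, with the following property. Let
\begin{itemize}
\item $C$ be a nonempty, convex subset of~$A$ on which no positive combination of at most~$m$ simple roots is bounded above, and
\item $L$ be a finite simplicial complex of dimension less than~$m$.
\end{itemize}
Then every continuous map $f \colon L \to X(C)$ is null-homotopic in $X(C_R)$.
\end{thm}

\begin{proof}
We will factor~$f$, up to a controlled homotopy, through an $(m-1)$-connected complex $\nerve(\cham)$.

Subdivide~$L$ so that the image of each simplex has diameter at most~$1$. For each simplex~$\tau$, choose one of its vertices, and write the image of this vertex as $u_\tau x_\tau$, with $u_\tau \in U$ and $x_\tau \in C$. If $\tau'$ is a face of~$\tau$, then Lemma~\ref{NearLem} gives
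\begin{equation} \label{FaceCoset}
u_{\tau'} U_{x_{\tau'} + a \one} \subseteq u_\tau U_{x_\tau + (a + a_0) \one} \quad \text{for all $a \ge 0$} .
\end{equation}

\smallskip
\emph{Step 1. A map from $L$ to $\nerve(U)$.}
We construct a continuous map $g \colon L \to \nerve(U)$, and a finite set~$\cham_\tau$ for each $k$-simplex~$\tau$, such that
$$ g(\tau) \subseteq \nerve(\cham_\tau), \qquad |\cham_\tau| \le n_k, \qquad \cham_\tau \subseteq u_\tau U_{x_\tau + b_k \one} .$$
The constants $n_k$ and~$b_k$ will not depend on $C$, $L$ or~$f$.

For a vertex~$\tau$, let $g(\tau) = u_\tau$ and $\cham_\tau = \{u_\tau\}$, with $n_0 = 1$ and $b_0 = 0$. Suppose $\dim \tau = k \ge 1$, and let $E$ be the union of the sets~$\cham_{\tau'}$ over the facets~$\tau'$ of~$\tau$. Then $g(\partial \tau) \subseteq \nerve(E)$ and $|E| \le (k+1) n_{k-1}$. By~\eqref{FaceCoset}, we may apply Corollary~\ref{UniformCor} to~$E$ with $a = b_{k-1} + a_0$. This provides $n_k$, $b_k$, and a set $\cham_\tau \supseteq E$. Since $\nerve(\cham_\tau)$ is $(m-1)$-connected, $g$ extends over~$\tau$.

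One more application of Corollary~\ref{UniformCor} gives a finite set $\cham \subset U$ that contains all the~$\cham_\tau$, and for which $\nerve(\cham)$ is $(m-1)$-connected. No bound on this set is needed. Since $\dim L < m$, the map~$g$ is null-homotopic in $\nerve(\cham)$.

\smallskip
\emph{Step 2. Moving $f$ a bounded distance toward~$\sigma$.}
Let
$$ t = 2a_0 + \max_{k < m} b_k, \qquad R = t \, \|\one\|, \qquad C' = C + t \one .$$
The maps $\Phi_{t'} f$, for $0 \le t' \le t$, form a homotopy in $X(C_R)$ from~$f$ to $\Phi_t f$.

Let $q$ be a point of a simplex~$\tau$, and write $f(q) = u'x$, with $u' \in U$ and $x \in C$. By Lemma~\ref{NearLem} and Step~1, the coset $u_\tau U_{x_\tau + (t - a_0)\one}$ contains both~$u'$ and~$\cham_\tau$. Also, $x + t\one \ge x_\tau + (t - a_0)\one$. So all elements of this coset send $x + t\one$ to the same point. Therefore
\begin{equation} \label{InEverySheet}
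\Phi_t f(q) \in uC' \quad \text{for every $u \in \cham_\tau$} .
\end{equation}

\smallskip
\emph{Step 3. A map from $\nerve(\cham)$ to $X(C')$.}
Any simplex~$E$ of $\nerve(\cham)$ lies in a coset $u_0 U_J$ with $|J| \le m$. By our assumption on~$C$ and Lemma~\ref{ConvexLem}(\ref{ConvexLem-dual}), the set~$C'$ has points whose coordinates from~$J$ are all arbitrarily large. By Remark~\ref{BTRem}, one of these points is fixed by the finite set $u_0^{-1} E$. Hence we may choose
$$ p_E \in \bigcap_{u \in E} uC' .$$

Define $\theta \colon \nerve(\cham) \to X(C')$ on the barycentric subdivision, by sending the barycenter of~$E$ to~$p_E$ and extending affinely. This makes sense: for a chain $E_0 \subset \cdots \subset E_k$, all the points~$p_{E_i}$ lie in the flat, convex set~$uC'$, for any $u \in E_0$. The extension is independent of~$u$, because it is determined by geodesic segments of~$X$. Note that
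\begin{equation} \label{InSomeSheet}
\theta(E) \subseteq \bigcup_{u \in E} uC' .
\end{equation}

\smallskip
\emph{Step 4. Conclusion.}
For each $q \in L$, it follows from \eqref{InEverySheet} and~\eqref{InSomeSheet} that $\Phi_t f(q)$ and $\theta g(q)$ lie in a common convex set~$uC'$. So the geodesic homotopy from $\Phi_t f$ to~$\theta g$ stays in $X(C')$. By Step~1, $\theta g$ is null-homotopic in $X(C')$. Since $C' \subseteq C_R$, the theorem follows.
\end{proof}

\begin{cor} \label{BuildingIff}
For a nonempty, convex subset~$C$ of~$A$, these conditions are equivalent:
\begin{enumerate}
\item \label{BuildingIff-conn}
$\{X(C_r)\}_{r \ge 0}$ is essentially $(m-1)$-connected.
\item \label{BuildingIff-acyc}
$\{X(C_r)\}_{r \ge 0}$ is essentially $(m-1)$-acyclic.
\item \label{BuildingIff-roots}
No positive combination of at most~$m$ simple roots is bounded above on~$C$.
\end{enumerate}
\end{cor}

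\begin{proof}
If $C$ satisfies~(\ref{BuildingIff-roots}), then so does every~$C_r$. Applying Theorem~\ref{FillThm} to~$C_r$ gives both (\ref{BuildingIff-conn}) and~(\ref{BuildingIff-acyc}). If (\ref{BuildingIff-roots}) fails, then (\ref{BuildingIff-acyc}) fails by Proposition~\ref{CycleProp}. The cycles constructed in its proof are images of spheres, so (\ref{BuildingIff-conn}) fails too.
\end{proof}

\section{\texorpdfstring{$S$}{S}-arithmetic Borel groups} \label{GroupSect}

We return to the setting of Definition~\ref{BasicDefn}, and apply Notation~\ref{BldgNotation} to
$$ G = \prod_{v \in S_f} \GG(K_v), \qquad P = \prod_{v \in S_f} \BB(K_v), \qquad M = \prod_{v \in S_f} \TT(K_v) .$$
The simple relative roots over~$K_v$ correspond to the Galois orbits of simple roots, so the two meanings of~$I$ agree. By the definition of the action of~$M$ on~$A$ \cite[\S1.2]{Tits}, each $\gamma \in \BB(K)$ satisfies
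$$ \rho(\gamma p) = \rho(p) + \ell(\gamma), \qquad \text{where } \ell(\gamma) = \bigl( -\chi_i(\gamma) \bigr)_{i \in I} .$$

\begin{prop} \label{GroupIff}
Let\/ $\Gamma$ be an intermediate subgroup of\/ $\BB(K)$, and let $\chi$ be a character of\/~$\Gamma$, possibly zero, that vanishes on\/ $\Gamma \cap \UU(K)$. These conditions are equivalent:
\begin{enumerate}
\item \label{GroupIff-conn}
$\Gamma_\chi$ is coarsely $(m-1)$-connected.
\item \label{GroupIff-acyc}
$\Gamma_\chi$ is coarsely $(m-1)$-acyclic.
\item \label{GroupIff-roots}
No positive combination of at most~$m$ basic characters restricts to~$c\chi$ on\/~$\Gamma$, with $c \ge 0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let
\begin{itemize}
\item $D$ be the projection of~$\Gamma$ to $\TT(K)$, which is finitely generated by the $S$-unit theorem,
\item $V = D \otimes \real$, so $\ell$ and~$\chi$ induce linear maps on~$V$,
\item $U_\infty$ be the product of the groups $\UU(K_v)$ over the archimedean places, which is contractible (and is a point if $K$ is a function field),
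\item $\widehat\Gamma = (U \times U_\infty) \rtimes D$, where $D$ has the discrete topology, and
\item $Y = X \times U_\infty \times V$.
\end{itemize}
Since $\UU$ is a split unipotent group, $\Gamma \cap \UU(K)$ is a cocompact lattice in $U \times U_\infty$. Hence $\Gamma$ is a cocompact lattice in~$\widehat\Gamma$.

The group~$\widehat\Gamma$ acts on the contractible space~$Y$, with $D$ acting on~$U_\infty$ by conjugation and on~$V$ by translation. The action is proper, because $D$ acts properly on~$V$, and $U \times U_\infty$ acts properly on $X \times U_\infty$. The function $(p,n,y) \mapsto \|\rho(p) - \ell(y)\|$ is invariant. Its sublevel sets are cocompact: use~$D$ to move~$y$ into a compact set, and then use $U \times U_\infty$ to move $(p,n)$ to $\bigl( \rho(p), 1 \bigr)$. They are therefore cocompact for~$\Gamma$ as well.

For $r \ge 0$, let $H(r) = \{\, y \in V \mid \chi(y) \ge -r \,\}$ and
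$$ Y(r) = \bigl\{\, (p,n,y) \in Y \bigm| \|\rho(p) - \ell(y)\| \le r, \ y \in H(r) \,\bigr\} .$$
Every set $\Gamma_\chi \Omega$, with $\Omega$ compact, lies in some~$Y(r)$. Conversely, cocompactness gives $Y(r) \subseteq \{\, \gamma \mid \chi(\gamma) \ge -r' \,\} \, \Omega$, for some $r' \ge 0$ and some compact~$\Omega$. If $\chi = 0$, this is $\Gamma_\chi \Omega$. Otherwise, it lies in $\Gamma_\chi \, \gamma_0^{-1} \Omega$, for any $\gamma_0 \in \Gamma$ with $\chi(\gamma_0) \ge r'$. By Lemma~\ref{CompareLem}, we may thus test (\ref{GroupIff-conn}) and~(\ref{GroupIff-acyc}) on the family $\{Y(r)\}$.

Let $C(r) = \ell \bigl( H(r) \bigr)$, a closed, convex set. We claim that the projection $Y(r) \to X \bigl( C(r)_r \bigr)$ is a homotopy equivalence. Choose a linear section $s \colon \ell(V) \to V$ of~$\ell$; if $\chi$ does not vanish on $\ker \ell$, choose it with values in $\ker \chi$. In either case, $s \bigl( C(r) \bigr) \subseteq H(r)$. Let $x(p)$ be the point of $C(r)$ nearest to~$\rho(p)$. Then $p \mapsto \bigl( p, 1, s(x(p)) \bigr)$ is a continuous section of the projection. Contracting~$U_\infty$ and moving~$y$ along straight lines deforms $Y(r)$ onto its image. This proves the claim.

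Let $C = C(0)$. Each $C(r)$ is a translate of~$C$ that contains~$C$, so the families $\{C(r)_r\}$ and $\{C_r\}$ are cofinal in each other. By Corollary~\ref{BuildingIff}, each of (\ref{GroupIff-conn}) and~(\ref{GroupIff-acyc}) holds exactly when no positive combination $\lambda(x) = \sum c_i x_i$ of at most~$m$ coordinates is bounded above on~$C$. Finally, $\lambda \circ \ell = -\sum c_i \chi_i$ is bounded above on $H(0)$ exactly when $\sum c_i \chi_i = c\chi$ for some $c \ge 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{FiniteThm}]
Take $\chi = 0$ in Proposition~\ref{GroupIff}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainThm}]
We first check that every character~$\chi$ of~$\Gamma$ vanishes on $\Gamma \cap \UU(K)$. Over a function field, this subgroup is torsion. Over a number field, $\chi$ extends to its Malcev completion $\UU(K)$, and gives a $\Gamma$-invariant, $\rational$-linear function on the Lie algebra of $\UU(K)$. Let $\mu$ be the sum of the positive coroots, which is a cocharacter defined over~$K$, and let $e$ be an $S$-unit of infinite order. Some positive power of $\mu(e)$ is in~$\Gamma$, and it does not have the eigenvalue~$1$ on this Lie algebra. So the invariant function is zero.

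Thus Proposition~\ref{GroupIff} applies to~$\chi$. Since $\Gamma$ is of type~$F_m$, Theorem~\ref{FiniteThm} rules out the value $c = 0$ in condition~(\ref{GroupIff-roots}). What remains is the stated criterion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{ChevalleyCor}]
We have just seen that all characters of~$\Gamma$ factor through $\TT \bigl( \integer[1/N] \bigr)$. The simple roots form a basis of $X^*(\TT) \otimes \real$, and the valuations at the prime divisors of~$N$ form a basis of $\Hom \bigl( \integer[1/N]^\times, \real \bigr)$. So the basic characters form a basis of $\Hom(\Gamma,\real)$. By Theorem~\ref{FiniteThm}, $\Gamma$ is of type~$F_m$ for all~$m$, and Theorem~\ref{MainThm} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{AbelsCor}]
The group $\mathbf{A}_n(\ints_S)$ embeds in $\PGL_n(K)$ as an intermediate subgroup of the upper triangular group. If $t_1,\ldots,t_n$ are the diagonal entries, then the basic characters are $v(t_i/t_{i+1})$, for $1 \le i < n$ and $v \in S_f$. A combination with coefficients $c_{i,v} \ge 0$ vanishes on the group if and only if
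$$ \sum_{v \in S_f} (c_{i,v} - c_{i-1,v}) \, v = 0 \ \text{ on $\ints_S^\times$}, \quad \text{for $1 < i < n$} .$$

Over a number field, the valuations in~$S_f$ are linearly independent on~$\ints_S^\times$. So the condition says that $c_{i,v}$ is independent of~$i$, and the shortest vanishing positive combination has $n-1$ terms.

Over a function field, the only relation is the product formula. So the condition says that $c_{i,v} = (a_v + b_i) \deg v$ for some real numbers $a_v$ and~$b_i$. We may normalize so that $\min_v a_v = 0$, and then all $a_v$ and~$b_i$ are nonnegative. A positive~$a_v$ produces $n-1$ nonzero terms, and a positive~$b_i$ produces~$|S|$. The shortest vanishing positive combination therefore has $\min\{n-1, |S|\}$ terms. Now apply Theorem~\ref{FiniteThm}.
\end{proof}

\section{Other parabolic subgroups} \label{ParabSect}

Corollary~\ref{BuildingIff} does not require the group to be quasi-split. Over a number field, it therefore applies to every parabolic subgroup, for the characters that come from the places in~$S_f$.

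\begin{prop} \label{ParabProp}
Let
\begin{itemize}
\item $\PP$ be a parabolic $K$-subgroup of a connected, semisimple group\/~$\GG$ over a number field~$K$,
\item $\Gamma$ be an $S$-arithmetic subgroup of\/ $\PP(K)$,
\item $\lambda_v$, for $v \in S_f$, be real linear combinations of $K_v$-rational characters of\/~$\PP$, not all zero, and
\item $\chi(\gamma) = \sum_{v \in S_f} v \bigl( \lambda_v(\gamma) \bigr)$, where each term is defined by linearity in~$\lambda_v$.
\end{itemize}
Apply Notation~\ref{BldgNotation} to $G = \prod_{v \in S_f} \GG(K_v)$, with $P \subseteq \prod_{v \in S_f} \PP(K_v)$, and let $\lambda$ be the linear function on~$A$ defined by the~$\lambda_v$. Then $\chi \neq 0$, and $[\chi] \in \Sigma^m(\Gamma)$ if and only if $\lambda$ is not a positive combination of at most~$m$ simple roots.
\end{prop}

\begin{proof}
We use the following standard description of~$\Sigma^m$ (see \cite[\S8]{Bux}). Suppose $\Gamma$ acts cellularly and cocompactly on a contractible complex, with cell stabilizers of type~$F_\infty$, and $h$ is a continuous function on the complex with $h(\gamma p) = h(p) + \chi(\gamma)$. Then $\Gamma$ is of type~$F_\infty$, and a nonzero class~$[\chi]$ is in $\Sigma^m(\Gamma)$ if and only if the family of sets $\{h \ge -r\}$ is essentially $(m-1)$-connected.

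Write $\prod_{v \in S_f} \PP(K_v) = L_J R_J$. This group acts cocompactly on~$X$, with compact, open stabilizers. By the finiteness of class numbers \cite{BorelAdele}, it is a finite union of double cosets of~$\Gamma$ and any compact, open subgroup. So $\Gamma$ also acts cocompactly on~$X$. The cell stabilizers in~$\Gamma$ are arithmetic groups, so they are of type~$F_\infty$ \cite{BorelSerre}.

Let $h = -\lambda \circ \rho$. The subspace $U_J A$ is the extended building of~$L_J$. It is the product of~$X_J$ and a vector space, on which $L_J$ acts by the translations determined by the valuations of its rational characters \cite[\S\S1.2, 2.1]{Tits}. On this subspace, $h$ is a function of the vector coordinate, and satisfies $h(gp) = h(p) + \chi(g)$ for $g \in L_J$. Now $h$ is invariant under the normal subgroup~$R_J$, and $X = R_J U_J A$. So the same identity holds for all $p \in X$ and all $g \in L_J R_J$. Since $h$ is unbounded and $\Gamma$ acts cocompactly, $\chi$ is nonzero on~$\Gamma$.

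Up to rescaling~$r$, the sets $\{h \ge -r\}$ are the sets $X(C_r)$, where $C = \{\lambda \le 0\}$. The nonzero linear functions that are bounded above on~$C$ are the positive multiples of~$\lambda$. Corollary~\ref{BuildingIff} completes the proof.
\end{proof}

\begin{rem}
The group~$\Gamma$ in Proposition~\ref{ParabProp} may have other characters, for example from the archimedean places. Theorem~\ref{MainThm} covers them when $\PP$ is a Borel subgroup. We make no claim about them for other parabolic subgroups.
\end{rem}

\end{document}
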